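\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bt}{\bar\theta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Non-uniqueness of extremal almost-K\"ahler metrics]{Flexibility and non-uniqueness of extremal almost-K\"ahler metrics in dimension $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

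\begin{abstract}
Given finitely many symplectic forms compatible with one almost-complex structure on a compact $4$-manifold, we prove that all of them can be given constant hermitian scalar curvature at once, by an arbitrarily $C^\alpha$-small change of the almost-complex structure and of the forms within their cohomology classes, for any $\alpha<1/2$. Hence the uniqueness theorem for extremal K\"ahler metrics has no almost-K\"ahler extension: every compact symplectic $4$-manifold has an almost-complex structure with arbitrarily many non-isometric cohomologous extremal metrics. The exponent $1/2$ is sharp. It is also the threshold for the stability of constant scalar curvature metrics under deformations of the almost-complex structure.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic manifold and $AK_\omega$ its space of compatible almost-complex structures. Each $J\in AK_\omega$ defines an almost-K\"ahler metric $g=\omega(\cdot,J\cdot)$, a canonical hermitian connection and a hermitian scalar curvature $s^\nabla$. By the work of Fujiki \cite{fuj} and Donaldson \cite{don}, $s^\nabla$ is a moment map for the action of the hamiltonian group on $AK_\omega$. Metrics which are critical for its squared $L^2$-norm are called \emph{extremal} \cite{apo-dra,lej0}. Those with $s^\nabla$ constant are absolute minima.

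The analogy with geometric invariant theory predicts that a stable `complexified' orbit contains an extremal metric, and that this metric is essentially unique. For integrable $J$, the role of the orbit is played by a K\"ahler class. Uniqueness up to automorphisms is then a theorem of Berman--Berndtsson \cite{ber-ber}, extending earlier results such as \cite{don1}. Existence in the constant scalar curvature case was characterized by Chen--Cheng \cite{che-che}.

In dimension $4$ the question makes sense without integrability. Denote by $\K_J$ the set of symplectic forms compatible with $J$, and by $\K_J(a)$ those in the class $a\in H^2(M,\mathbb R)$. The convex set $\K_J([\omega])$ is infinite dimensional, and Moser's Lemma turns its elements into structures in $AK_\omega$ diffeomorphic to $J$. This is the substitute for the complexified orbit used by Lejmi \cite{lej}. Extending results of Fujiki--Schumacher \cite{fuj-sch} and LeBrun--Simanca \cite{leb-sim}, he showed that an extremal K\"ahler metric persists in $\K_{J_t}([\omega])$ along smooth deformations $J_t$ invariant under a maximal torus, under a cohomological hypothesis which holds when $b^+(M)=1$. The same framework was used to deform Hermite--Einstein metrics \cite{lej2} and, by Vernier \cite{ver}, to smooth orbifolds. As far as we know, the question of uniqueness in $\K_J(a)$ has remained open.

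We show that uniqueness fails on every symplectic $4$-manifold. In fact, extremal metrics can be placed near any prescribed finite subset of $\K_J$.

\begin{theorem}\label{th1}
Let $J$ be an almost-complex structure on a compact connected $4$-manifold $M$, and let $\omega_1,\dots,\omega_m\in\K_J$. For any $0<\alpha<1/2$ and $\epsilon>0$, there exist a smooth almost-complex structure $J'$ and smooth forms $\omega'_j\in\K_{J'}([\omega_j])$ such that every $(J',\omega_j')$ has constant hermitian scalar curvature and
\[
\|J'-J\|_{C^\alpha}<\epsilon,\qquad \|\omega_j'-\omega_j\|_{C^\alpha}<\epsilon\quad(1\le j\le m).
\]
If $b^+(M)=1$, the set of such $J'$ has non-empty interior in the $C^\infty$ topology.
\end{theorem}

The essential point is that the same $J'$ serves for all $j$.

\begin{corollary}\label{cor}
Let $(M,\omega)$ be a compact connected symplectic $4$-manifold and $m\ge1$. There is $J\in AK_\omega$ such that $\K_J([\omega])$ contains $m$ pairwise non-isometric metrics of constant hermitian scalar curvature.

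Moreover, for $\alpha<1/2$, the set of almost-complex structures with this property is $C^\alpha$-dense among those for which $\K_J([\omega])\neq\emptyset$. If $b^+(M)=1$, so is its $C^\infty$-interior.
\end{corollary}

Our second result shows that $1/2$ is the critical exponent, both for Theorem \ref{th1} and for stability under deformations. We write $H^{J,-}$ for the space of classes of closed $J$-anti-invariant $2$-forms. It is zero when $b^+(M)=1$.

\begin{theorem}\label{th2}
Let $(J,\omega)$ be an almost-K\"ahler structure, with metric $g$, on a compact connected $4$-manifold.
\begin{enumerate}
\item Let $1/2<\alpha<1$. If $(J,\omega)$ is a $C^\alpha$-limit of structures of constant hermitian scalar curvature, then it has constant hermitian scalar curvature.
\item Let $1/2<\alpha<1$. Suppose that $(J,\omega)$ is K\"ahler, has constant scalar curvature, and has no non-trivial holomorphic vector field with zeros. Then $\omega$ has a $C^\alpha$-neighbourhood which, for every smooth $J'$ sufficiently $C^\alpha$-close to $J$, contains exactly one $\omega'\in\K_{J'}$ of constant hermitian scalar curvature with $[\omega']\in[\omega]+H^{J,-}$.
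\item Let $\alpha<1/2$ and $K\geq1$. There are smooth $J'$, arbitrarily $C^\alpha$-close to $J$, which admit no almost-K\"ahler metric $g'$ of constant hermitian scalar curvature with $K^{-1}g\le g'\le Kg$.
\end{enumerate}
\end{theorem}

To prove Theorem \ref{th1}, we add to $J$ oscillations of frequency $k$ and amplitude $k^{-1/2}$. Every $\omega\in\K_J$ can follow these oscillations. As $k\to\infty$, its scalar curvature equation acquires an extra term $d(A(\omega)\wedge\omega)$, where the $1$-form $A(\omega)$ is a pointwise rational function of $\omega$. The location of the poles of these functions allows us to prescribe $A(\omega_1),\dots,A(\omega_m)$ independently, except along the curves where two of the forms are proportional. The resulting approximate solutions are bounded, but not small, in a Sobolev space with half a derivative. This is enough to correct their high frequencies by a contraction, and their low frequencies by Brouwer's theorem.

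\begin{remark}
(i) No assumption is made on $c_1(M)$, and $M$ need not carry a K\"ahler metric. For $m\ge2$, the structures in Corollary \ref{cor} are non-integrable, by \cite{ber-ber}.

\noindent(ii) Part (2) of Theorem \ref{th2} is a low regularity version of the theorem of \cite{lej}, for a trivial torus. The cohomological hypothesis of \cite{lej} is avoided by letting the class move, as in \cite{don2}.

\noindent(iii) We do not decide whether a \emph{given} $J$ admits an extremal metric. Nor do we treat the exponent $\alpha=1/2$ or metrics invariant under a torus.
\end{remark}

Kim and Sung \cite{kim-sun} and Lejmi \cite{lej0} constructed infinite dimensional families of metrics of constant hermitian scalar curvature near K\"ahler ones. In these families the almost-complex structure varies, so they do not bear on uniqueness in $\K_J(a)$. The use of fast oscillations to produce a prescribed quadratic term goes back to Nash \cite{nas}; see \cite{hun-luk} for the Einstein equations, \cite{loh,wan} for the flexibility of Riemannian scalar curvature, and \cite{cds} for the role of H\"older exponents in the isometric embedding problem.

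\section{Preliminaries}

From now on, $M$ is a compact connected $4$-manifold and $\K_J\neq\emptyset$. We put $J\beta=-\beta\circ J$ on $1$-forms. The $J$-invariant and $J$-anti-invariant $2$-forms make up bundles $\Lambda^{J,+}$ and $\Lambda^{J,-}$. For $\omega\in\K_J$, the bundle of self-dual forms is $\mathbb R\omega\oplus\Lambda^{J,-}$, and the anti-self-dual forms are the primitive $J$-invariant ones. With $\Delta\geq0$,
\begin{equation}\label{lap}
du\wedge Jdf\wedge\omega=g(du,df)\frac{\omega^2}2,\qquad -dJdf\wedge\omega=\Delta f\,\frac{\omega^2}{2}.
\end{equation}
When a reference form $\omega$ is fixed, we identify $4$-forms with functions by means of $\omega^2/2$. The letter $D$ denotes a fixed connection on any of the bundles involved.

\subsection{The equations}
We use the Ricci form of an almost-complex structure and a volume form $v$ (compare \cite{gst}). Give $\Lambda^{2,0}$ the metric defined by $\Theta\wedge\bar\Theta=|\Theta|^2v$. For a local nowhere vanishing section $\Theta$, let $\lambda$ be the $(0,1)$-form with $(d\Theta)^{2,1}=\lambda\wedge\Theta$, and set
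\begin{equation}\label{conn}
\fa(J,\Theta,v)=2\Im\lambda+\tfrac12Jd\log|\Theta|^2 .
\end{equation}
Replacing $\Theta$ by $e^u\Theta$ adds $d\Im u$ to $\fa$. Thus $\rho(J,v)=d\fa$ is globally defined. It represents $2\pi c_1$, because $\fa$ is the imaginary part of the form $\lambda-\bar\lambda+\partial\log|\Theta|^2$ of a unitary connection on $\Lambda^{2,0}$. Clearly
\begin{equation}\label{vol}
\fa(J,\Theta,e^Fv)=\fa(J,\Theta,v)-\tfrac12JdF .
\end{equation}
If $\omega\in\K_J$ and $v=\omega^2$, this connection is induced by the canonical hermitian connection, whose torsion has no $(1,1)$-part \cite{gau}. So $\rho(J,\omega^2)$ is the hermitian Ricci form, and $s^\nabla\omega^2=4\rho\wedge\omega$. Therefore $s^\nabla$ is constant exactly when the $4$-form
\[
\cS(J,\omega)=\rho(J,\omega^2)\wedge\omega-c\,\omega^2,\qquad c=\frac{2\pi c_1\cdot[\omega]}{[\omega]^2},
\]
vanishes. This form has integral zero. It is defined for every symplectic form inducing the orientation of $J$, whether compatible or not.

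The almost-complex structures $J_\mu$ near $J$ are parametrized by small sections $\mu$ of $\mathrm{Hom}(T^{0,1},T^{1,0})$: the $(1,0)$-forms of $J_\mu$ are the $\theta_\mu=\theta+\theta\circ\mu$ with $\theta\in\Lambda^{1,0}$. For $\Theta=\theta^1\wedge\theta^2$, put $\Theta_\mu=\theta^1_\mu\wedge\theta^2_\mu$, and let $\mu\Theta$ be the part of $\Theta_\mu$ linear in $\mu$. For $\Theta\ne0$, the map $\mu\mapsto\mu\Theta$ is an isomorphism onto $\Lambda^{1,1}$.

Fix $\omega\in\K_J$ and consider small pairs $U=(\mu,\eta)$, with $\eta$ a closed real $2$-form. Define sections $\cC(U)$ and $\mu\cdot\omega$ of $\Lambda^{J,-}$ by
\[
\Theta\wedge\cC(U)=\Theta_\mu\wedge(\omega+\eta),\qquad \Theta\wedge(\mu\cdot\omega)=\mu\Theta\wedge\omega\qquad(\Theta\in\Lambda^{2,0}).
\]
Then $\omega+\eta$ is compatible with $J_\mu$ if and only if $\cC(U)=0$. The map $\cC$ is a pointwise polynomial, with linear part $\eta^{J,-}+\mu\cdot\omega$.

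The $1$-form $\fb(U)=\fa(J_\mu,\Theta_\mu,(\omega+\eta)^2)-\fa(J,\Theta,\omega^2)$ does not depend on $\Theta$. Writing $\cS(U)=\cS(J_\mu,\omega+\eta)$ and $\rho=\rho(J,\omega^2)$, we get
\begin{equation}\label{S}
\cS(U)=\rho\wedge(\omega+\eta)-c\,(\omega+\eta)^2+d\Psi(U),\qquad \Psi(U)=\fb(U)\wedge(\omega+\eta).
\end{equation}
By \eqref{conn}, the $3$-form $\Psi$ is quasilinear, and so is $\fb$:
\begin{equation}\label{PQ}
\Psi(U)=P(U)DU+Q(U),\qquad Q(0)=0.
\end{equation}
Here $P$ and $Q$ are smooth fibrewise maps. Derivatives of $J$ and $\omega$ contribute only to $Q$. Hence $P$ at a point $x$ is the same as for the constant structure $(J_x,\omega_x)$ on $T_xM$.

\subsection{Half a derivative}
Fix $0<\alpha<1/2$, then $p<\infty$ and $\sigma$ with $\alpha+4/p<\sigma<1/2$. We write $H^s$ for the Bessel potential space $H^{s,p}$, $\|\cdot\|_s$ for its norm, and $\|\cdot\|_\infty$ for the uniform norm. Thus $H^{\sigma}\subset C^\alpha$. We use the fractional Leibniz rule
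\begin{equation}\label{leib}
\|uv\|_{H^{1/2,r}}\le C\big(\|u\|_\infty\|v\|_{H^{1/2,r}}+\|u\|_{H^{1/2,p}}\|v\|_{L^{r_1}}\big),\qquad \tfrac1r=\tfrac1p+\tfrac1{r_1},
\end{equation}
valid for $1<r\le p$. We also use the estimate $\|G(U)\|_{1/2}\le C(1+\|U\|_{1/2})$, for a smooth fibrewise map $G$ and $U$ with values in a compact part of its domain. For both, see \cite[Ch.~2]{tay}. By Taylor's formula, $U\mapsto G(U)$ is then smooth on an open subset of the algebra $H^{1/2}$.

Choose $\chi\in C^\infty_c(\mathbb R)$ equal to $1$ near $0$, and put $\Pi=\chi(\Lambda^{-2}\Delta)$ for $\Lambda\geq1$. This operator is self-adjoint and has finite rank. For $1<r<\infty$ and $s'\le s$,
\begin{equation}\label{cut}
\|(1-\Pi)u\|_{H^{s',r}}\le C\Lambda^{s'-s}\|u\|_{H^{s,r}},
\end{equation}
since the $\Lambda^{s-s'}(1-\Pi)$ form a bounded family of pseudodifferential operators of order $s-s'$ \cite[Ch.~XII]{tay0}.

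\begin{lemma}\label{prod}
The product $(v,w)\mapsto v\,Dw$ is continuous from $H^{1/2}\times H^{1/2}$ to $H^{-1/2}$. When $v\,Dw$ is a $3$-form, we have, with $C$ independent of $\Lambda$,
\[
\|\Delta^{-1}(1-\Pi)\,d(v\,Dw)\|_{1/2}\le C\big(\|v\|_\infty+\Lambda^{\sigma-1/2}\|v\|_{1/2}\big)\|w\|_{1/2}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{leib} with $r=p'$, the conjugate exponent. As $\sigma>4/p$, we have $H^{\sigma,p'}\subset L^{r_1}$. So, for any test section $\phi$,
\[
|\langle v\,Dw,\phi\rangle|\le C\|w\|_{1/2}\big(\|v\|_\infty\|\phi\|_{H^{1/2,p'}}+\|v\|_{1/2}\|\phi\|_{H^{\sigma,p'}}\big).
\]
This gives the first claim. For the second, take $\phi=d(1-\Pi)u$ with $u\in H^{3/2,p'}$ and use \eqref{cut}.
\end{proof}

Consequently $\cC$ and $\cS$ extend to smooth maps, defined on the uniformly small $U\in H^{1/2}$, with values in $H^{1/2}$ and $H^{-3/2}$ respectively.

\begin{lemma}\label{reg}
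There is $\delta_0>0$ with the following property. If $U=(\mu,\eta)\in H^{1/2}$ satisfies $\|U\|_\infty\le\delta_0$, $\cC(U)=0$ and $\cS(U)=0$, and if $\mu$ is smooth, then $\eta$ is smooth.
\end{lemma}

\begin{proof}
Put $\omega'=\omega+\eta$ and $\omega'^2=e^F\omega^2$, so that $F\in H^{1/2}$. By \eqref{vol},
\begin{equation}\label{eqF}
-d(J_\mu dF\wedge\omega')=2c\,\omega'^2-2\rho(J_\mu,\omega^2)\wedge\omega'=:h\in L^\infty .
\end{equation}
The left side is $\Delta F+d(v\,DF)$, with $v\in H^{1/2}$ and $\|v\|_\infty\le C\delta_0$. Setting $Tu=\Delta^{-1}(1-\Pi)d(v\,Du)$, we find
\[
F+TF=\Pi F+\Delta^{-1}(1-\Pi)h\in H^1 .
\]
On $H^1$, the norm of $T$ is at most $C\delta_0$. On $H^{1/2}$, it is at most $C\delta_0$ once $\Lambda$ is large, by Lemma \ref{prod}. Hence $1+T$ is invertible on both spaces, and $F\in H^1$. The equation \eqref{eqF} has divergence form and $C^\alpha$ coefficients, so $F\in C^{1,\alpha}$ \cite[\S8.11]{gil-tru}.

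Write $\omega'=\omega''+d\beta$, with $\omega''$ smooth and $\beta\in C^{1,\alpha}$ co-closed. As in \cite{don2}, the equations
\[
\Theta_\mu\wedge(\omega''+d\beta)=0,\qquad(\omega''+d\beta)^2=e^F\omega^2,\qquad d^*\beta=0
\]
form a first order elliptic system, whose linearization is a small perturbation of $d^+\oplus d^*$. Apply the Schauder estimates \cite{dou-nir} to difference quotients. They show that $F\in C^{l,\alpha}$ implies $\omega'\in C^{l,\alpha}$, and then \eqref{eqF} gives $F\in C^{l+1,\alpha}$. We conclude by induction.
\end{proof}

\section{Twisted hermitian scalar curvature}

\subsection{Plane waves}
In this subsection, $(J,\omega)$ is a constant almost-K\"ahler structure on a $4$-dimensional vector space $T$. Let $\xi\in T^*$ be non-zero and $\mu\in\mathrm{Hom}(T^{0,1},T^{1,0})$. Choose $e\neq0$ in $T^{1,0}$ with $\xi(e)=0$. Put $X=\mu(\bar e)$, and let $X^\perp$ be the component of $X$ orthogonal to $e$. We define
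\begin{equation}\label{q}
q(\omega;\xi,\mu)=\frac{|X|^2+|X^\perp|^2}{|e|^2}.
\end{equation}
This number is quadratic in $\mu$, and it is unchanged when $\omega$ or $\xi$ is rescaled.

Let $\tau$ be $\xi$ viewed as a function on $T$. We call a form \emph{periodic} if its coefficients are $2\pi$-periodic functions of $\tau$. The differential of a periodic form has mean zero.

\begin{lemma}\label{wave}
There is a complex covector $\beta=\beta(\omega;\xi,\mu)$, smooth in its arguments and linear in $\mu$, such that $U_\varepsilon=\varepsilon\big(\mu e^{i\tau},\,d\Re(\beta e^{i\tau})\big)$ satisfies
\[
\cC(U_\varepsilon)=O(\varepsilon^2),\qquad\Psi(U_\varepsilon)=\varepsilon\Psi_1+\varepsilon^2\Psi_2+O(\varepsilon^3),
\]
where $d\Psi_1=0$ and $\Psi_2$ has mean $-q(\omega;\xi,\mu)\,\xi\wedge\omega$.
\end{lemma}

\begin{proof}
Choose a basis $\theta^1,\theta^2$ of $\Lambda^{1,0}$, with dual basis $e_1,e_2$, such that $\xi=\theta^1+\bt^1$ and $\omega$ is a multiple of $i(\theta^1\bt^1+\theta^2\bt^2)$. (We omit wedge signs in this proof when convenient.) Write $\mu(\bar e_2)=z_1e_1+z_2e_2$, so that $q=2|z_1|^2+|z_2|^2$. Then
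\[
\mu=\mu_0+Y\otimes\bt^1,\qquad \mu_0=z_1(e_1\otimes\bt^2+e_2\otimes\bt^1)+z_2\,e_2\otimes\bt^2,
\]
for a vector $Y\in T^{1,0}$ which does not depend on the choice of $\theta^2$.

Suppose first that $Y=0$, and take $\beta=0$. With $a=\varepsilon z_1e^{i\tau}$ and $b=\varepsilon z_2e^{i\tau}$, the deformed $(1,0)$-forms are $\theta^1_\varepsilon=\theta^1+a\bt^2$ and $\theta^2_\varepsilon=\theta^2+a\bt^1+b\bt^2$. Their product is
\[
\Theta_\varepsilon=\theta^1\theta^2+a(\theta^1\bt^1-\theta^2\bt^2)+b\,\theta^1\bt^2-a^2\bt^1\bt^2 .
\]
Thus $\Theta_\varepsilon\wedge\omega=0$, that is, $\cC(U_\varepsilon)=0$. With $v=\theta^1\theta^2\bt^1\bt^2$, we have $\Theta_\varepsilon\bar\Theta_\varepsilon=(1+O(\varepsilon^2))v$ and, modulo $O(\varepsilon^3)$,
\[
d\Theta_\varepsilon\wedge\bt^2_\varepsilon=-i(|a|^2+|b|^2)\,v,\qquad d\Theta_\varepsilon\wedge\bt^1_\varepsilon=i(a-\bar ab)\,v .
\]
These two identities determine $\lambda$. Modulo $O(\varepsilon^3)$,
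\begin{align*}
\lambda&=-i(|a|^2+|b|^2)\bt^1_\varepsilon-i(a-\bar ab)\bt^2_\varepsilon\\
&=-ia\bt^2-i(|a|^2+|b|^2)\bt^1-i|a|^2\theta^1+(i\bar ab\,\bt^2-ia\bar b\,\theta^2).
\end{align*}
The last bracket is real, so
\begin{equation}\label{imlam}
2\Im\lambda=-2\Re(a\bt^2)-\varepsilon^2q\,\xi+O(\varepsilon^3).
\end{equation}
The second term of \eqref{conn} is $O(\varepsilon^2)$, and its mean is $O(\varepsilon^3)$. Since $\xi\wedge\bt^2\wedge\omega=0$, the lemma follows in this case.

In general, let $V_\varepsilon$ be the pair just considered for $\mu_0$, with first order term $\Psi_1^0$. Pull it back by the diffeomorphism $\phi_\varepsilon(x)=x+\varepsilon y(x)$, where $y=2\Re(-iYe^{i\tau})$. We have
\[
\phi_\varepsilon^*\theta^l=\theta^l+\varepsilon\theta^l(Y)e^{i\tau}\xi,\qquad\phi_\varepsilon^*\omega=\omega+\varepsilon\,d(\iota_y\omega).
\]
Put $\beta=-2i\,\iota_Y\omega$. The pulled back pair $U'_\varepsilon$ is then compatible, and it differs from $U_\varepsilon$ by a periodic term of size $O(\varepsilon^2)$. Hence $\cC(U_\varepsilon)=O(\varepsilon^2)$. Here $Q=0$ in \eqref{PQ}, so $\Psi(U_\varepsilon)-\Psi(U'_\varepsilon)$ is $O(\varepsilon^2)$ and has mean $O(\varepsilon^3)$. By naturality of \eqref{conn}, $\Psi(U'_\varepsilon)$ differs from $\phi_\varepsilon^*\Psi(V_\varepsilon)$ by the differential of a periodic form. Finally, as $d\Psi_1^0=0$,
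\[
\phi_\varepsilon^*\Psi(V_\varepsilon)=\Psi(V_\varepsilon)+\varepsilon^2d(\iota_y\Psi^0_1)+O(\varepsilon^3).
\]
So the first order term remains closed, and the second order term keeps its mean.
\end{proof}

The conformal classes of forms compatible with $J$ make up a $3$-manifold $\mathbb H$. Having identified $\Lambda^2T^{1,0}$ with $\mathbb C$, we view $\mathbb H$ as the set of positive hermitian forms $h$ of determinant $1$. Each $(\xi,\mu)$ gives a map
\[
A_{\xi,\mu}:\mathbb H\to T^*,\qquad A_{\xi,\mu}(h)=q(h)\,\xi,\qquad q(h)=\frac{h(X,\bar X)}{h(e,\bar e)}+\frac{|e\wedge X|^2}{h(e,\bar e)^2}.
\]

\begin{lemma}\label{span}
Let $h_1,\dots,h_n$ be distinct points of $\mathbb H$. A real linear combination of the maps $A_{\xi,\mu}$ can take arbitrary values at $h_1,\dots,h_n$ and, at the same time, have an arbitrary differential at $h_1$.
\end{lemma}

\begin{proof}
Let $\dot h_1,\dot h_2,\dot h_3$ be a basis of $T_{h_1}\mathbb H$, and identify $T$ with $T^{1,0}$. All $e\ne0$, all $X$ and all $\xi=\Re(z\,e\wedge\cdot)$ with $z\in\mathbb C^*$ occur. A linear relation between the data therefore gives vectors $v_j,w_l$ with
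\[
\sum_{j=1}^nq(h_j)\,e\wedge v_j+\sum_{l=1}^3dq_{h_1}(\dot h_l)\,e\wedge w_l=0\qquad\text{for all }e\ne0\text{ and }X .
\]
We must show that these vectors vanish. Fix $X\neq0$. The identity remains true, as an identity of rational functions, when $e$ and $\bar e$ are independent variables. The quadrics $h_j(e,\bar e)=0$ in $\mathbb C^4$ are irreducible and distinct. For $j\geq2$, only one term has a double pole along the $j$-th quadric, and its numerator is the product of linear forms $(e\wedge X)(\bar e\wedge\bar X)(e\wedge v_j)$. Hence $v_j=0$ for $j\geq2$.

Taking $X=e$ gives $q\equiv1$, so $v_1=0$. Finally, let $e,e'$ be $h_1$-orthonormal and $X=ze+e'$. For $\dot h$ trace-free with respect to $h_1$,
\[
dq_{h_1}(\dot h)=2\Re\big(z\,\dot h(e,\bar e')\big)-4\dot h(e,\bar e).
\]
As $z$ varies in $\mathbb C$, these forms span $T^*_{h_1}\mathbb H$. Thus $e\wedge w_l=0$ for all $e$, and $w_l=0$.
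\end{proof}

\subsection{Twists}
We now return to $(M,J)$.

\begin{definition}
A \emph{wave} is a pair $(\varphi,\mu)$, where $\mu$ is a smooth section of $\mathrm{Hom}(T^{0,1},T^{1,0})$ and $\varphi$ is a smooth real function with $d\varphi\neq0$ on the support of $\mu$. A \emph{twist} built on a finite list of waves $(\varphi_\nu,\mu_\nu)$ is a map from $\K_J$ to $1$-forms given by
\[
A(\omega)=\sum_\nu b_\nu\,q(\omega;d\varphi_\nu,\mu_\nu)\,d\varphi_\nu,
\]
with coefficients $b_\nu\in C^\infty(M,\mathbb R)$. We put
\[
\cS^A(\omega)=\cS(J,\omega)+d\big(A(\omega)\wedge\omega\big).
\]
\end{definition}

Fix $\omega_1,\dots,\omega_m\in\K_J$. In the rest of this section and in \S\ref{corr}, $U$ stands for a tuple $(\mu,\eta_1,\dots,\eta_m)$ with every $\eta_j$ \emph{exact}. We write $\cC_j(U)$ and $\cS_j(U)$ for the values of $\cC$ and $\cS$ at $(\mu,\eta_j)$, with reference form $\omega_j$. The next proposition says that every twist is the limiting effect of oscillations of $J$.

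\begin{proposition}\label{osc}
Fix a list of waves and a twist $A$ built on it. There is a constant $B$ with the following property. Let $t$ vary near $0$ in a finite dimensional space. Let $A_t$ be twists built on the list and $\omega_{j,t}\in\K_J([\omega_j])$. Suppose that the coefficients and the forms are $C^\infty$-continuous in $t$, and that at $t=0$ they are those of $A$ and the $\omega_j$.

Then, on every sufficiently small closed ball centred at $0$, there are continuous families $U^k_t$ of smooth tuples such that, uniformly in $t$ as $k\to\infty$,
\begin{enumerate}
\item $\|U^k_t\|_{1/2}\le B$ for large $k$, and $U^k_t\to(0,\omega_{1,t}-\omega_1,\dots,\omega_{m,t}-\omega_m)$ in $C^0$;
\item $\cC_j(U^k_t)\to0$ in $H^{1/2}$, and $\cS_j(U^k_t)\to\cS^{A_t}(\omega_{j,t})$ in $H^{-3/2}$.
\end{enumerate}
If the coefficients of $A_t$ do not depend on $t$, neither does the first component of $U^k_t$.
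\end{proposition}

\begin{proof}
Let $L=2+\max_\nu\|b_\nu(0)\|_\infty$. Take the ball so small that $|b_\nu(t)|\le L-1$ and the $\omega_{j,t}$ lie in fixed small $C^1$-neighbourhoods of the $\omega_j$. Replace each wave by the two waves
\[
\Big(\varphi_\nu,\sqrt{(L-b_\nu)/2}\;\mu_\nu\Big),\qquad\Big(-\varphi_\nu,\sqrt{(L+b_\nu)/2}\;\mu_\nu\Big).
\]
The rescaling $(\varphi,\mu)\mapsto(n\varphi,n^{-1/2}\mu)$ does not change $q\,d\varphi$. Using rapidly increasing factors $n$, which depend only on the list, we obtain waves $(\varphi_\kappa,\mu_\kappa)$ with
\begin{equation}\label{sum}
A_t(\omega)=-\sum_\kappa q(\omega;d\varphi_\kappa,\mu_\kappa)\,d\varphi_\kappa
\end{equation}
and with $d\varphi_\kappa\pm d\varphi_{\kappa'}\neq0$ on the common support whenever $\kappa\neq\kappa'$. Put $\beta_{j\kappa}=\beta(\omega_{j,t};d\varphi_\kappa,\mu_\kappa)$ and
\[
\mu^k=k^{-1/2}\sum_\kappa\mu_\kappa e^{ik\varphi_\kappa},\qquad\eta_j^k=k^{-3/2}\,d\sum_\kappa\Re\big(\beta_{j\kappa}e^{ik\varphi_\kappa}\big).
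\]
The components of $U_t^k$ are $\mu^k$ and the forms $\omega_{j,t}-\omega_j+\eta^k_j$.

Fix $j$. We estimate $W=(\mu^k,\eta_j^k)$ using $\omega_{j,t}$ as the reference form. Let $W_\kappa(x,\tau)$ be the plane wave $U_1$ of Lemma \ref{wave} for the data $(\omega_{j,t};d\varphi_\kappa,\mu_\kappa)$ at $x$. Evaluating it at $\tau=k\varphi_\kappa(x)$, we have in the uniform norm
\[
W=k^{-1/2}\sum_\kappa W_\kappa+O(k^{-3/2}),\qquad DW=k^{1/2}\sum_\kappa d\varphi_\kappa\otimes\partial_\tau W_\kappa+O(k^{-1/2}).
\]
The leading terms are bounded in terms of $L$, the list and the $\omega_j$ only. So the interpolation inequality $\|W\|_{1/2}\le C\|W\|_0^{1/2}\|W\|_1^{1/2}$ gives (1).

By Lemma \ref{wave}, the linear part of $\cC$ vanishes on each $W_\kappa$. Thus $\cC(W)=O(k^{-1})$ and $D(\cC(W))=O(1)$, which gives $\|\cC(W)\|_{1/2}=O(k^{-1/2})$.

Next, by \eqref{PQ},
\[
\Psi(W)=k^{1/2}\sum_\kappa P(0)(d\varphi_\kappa\otimes\partial_\tau W_\kappa)+\sum_{\kappa,\kappa'}\big(P'(0)W_{\kappa'}\big)(d\varphi_\kappa\otimes\partial_\tau W_\kappa)+O(k^{-1/2}).
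\]
If $u$ is smooth and $d\varphi\ne0$ on its support, integration by parts shows that $ue^{ik\varphi}$ is $O(k^{-1})$ in $H^{-1}$, and hence $O(k^{-1/2})$ in $H^{-1/2}$. The terms of the first sum have the form $k^{1/2}\Re(\gamma_\kappa e^{ik\varphi_\kappa})$, and the condition $d\Psi_1=0$ means that $d\varphi_\kappa\wedge\gamma_\kappa=0$. Their differentials are therefore $k^{1/2}\Re(e^{ik\varphi_\kappa}d\gamma_\kappa)$, which tend to $0$ in $H^{-1}$. By Lemma \ref{wave} and \eqref{sum}, the second sum is $A_t(\omega_{j,t})\wedge\omega_{j,t}$ plus terms with phases $\pm2k\varphi_\kappa$ and $\pm k(\varphi_\kappa\pm\varphi_{\kappa'})$, $\kappa\ne\kappa'$. These terms tend to $0$ in $H^{-1/2}$. Now (2) follows from \eqref{S}.
\end{proof}

\section{Almost-K\"ahler potentials in general position}

Let $\cE$ be the space of smooth exact $J$-invariant $2$-forms, and fix $\omega\in\K_J$. We recall the potentials of \cite[\S4]{lej}. The operator $\psi\mapsto(dd^*\psi)^{J,-}$ on sections of $\Lambda^{J,-}$ is elliptic and self-adjoint. For each function $f$, there is a unique $\psi_f$ orthogonal to its kernel with $(dd^*\psi_f)^{J,-}=(dJdf)^{J,-}$. Then
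\[
\eta_f=d(Jdf-d^*\psi_f)\in\cE .
\]
Since $(dJdf)^{J,-}$ involves only first derivatives of $f$, the Schauder estimates give
\begin{equation}\label{pot}
\|\eta_f-dJdf\|_{C^{l}}\le C_l\|f\|_{C^{l+1,1/2}} .
\end{equation}

\begin{lemma}\label{eval}
Elements of $\cE$ take arbitrary values in $\Lambda^{J,+}$ at any finite set of points.
\end{lemma}

\begin{proof}
Let $x$ be one of the points. Take $f=k^{-2}\zeta\cos(k\varphi)$, where $\varphi(x)=0$, $d\varphi_x=\xi$, and $\zeta$ is $1$ at $x$ and $0$ at the other points. By \eqref{pot}, as $k\to\infty$, $\eta_f$ tends to $-\xi\wedge J\xi$ at $x$ and to $0$ at the other points. The forms $\xi\wedge J\xi$ span $\Lambda_x^{J,+}$, and the image of the evaluation map is a closed subspace.
\end{proof}

Each $\omega_j\in\K_J$ defines a section $h_j$ of the bundle of conformal classes, whose fibre is $\mathbb H$. Let $Z_{jl}\subset M$ be the set where $h_j=h_l$, for $j<l$. Let $\cH_j$ be the space of harmonic self-dual forms of $(J,\omega_j)$ which are $L^2$-orthogonal to $\omega_j$. It has dimension $b^+(M)-1$.

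\begin{definition}
The forms $\omega_1,\dots,\omega_m$ are in \emph{general position} if
\begin{itemize}
\item[(G1)] the sections $h_j$ are pairwise transverse, and the sets $Z_{jl}$ are pairwise disjoint;
\item[(G2)] the only relation $\sum_j\psi_j^{2,0}\otimes\omega_j=0$ with $\psi_j\in\cH_j$ is the one with all $\psi_j=0$.
\end{itemize}
\end{definition}

In this case $Z=\bigcup Z_{jl}$ is a compact $1$-dimensional submanifold, possibly empty. Condition (G2) will allow us to keep the cohomology classes fixed.

\begin{lemma}\label{gen}
Any $\omega_1,\dots,\omega_m\in\K_J$ can be put in general position by adding arbitrarily $C^\infty$-small elements of $\cE$.
\end{lemma}

\begin{proof}
We argue by induction, and suppose that $\omega_1,\dots,\omega_{m-1}$ are in general position. Let $\mathcal W$ be the real span of the $\psi^{2,0}\otimes\omega_j$ with $j<m$ and $\psi\in\cH_j$, and let $n=\dim\mathcal W$. Take $n+1$ disjoint finite subsets of $M$, on each of which the restriction of $\mathcal W$ is injective, and call their union $\Sigma$. By Lemma \ref{eval} and compactness, there is a finite dimensional $E\subset\cE$ whose evaluation is onto at every single point of $M$, and also on $\Sigma$. We claim that $\omega=\omega_m+\eta$ works for almost every small $\eta\in E$.

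By Sard's theorem, for almost every $\eta$ the section defined by $\omega$ is transverse to $h_1,\dots,h_{m-1}$, and does not meet them over the curves $Z_{jl}$ with $j<l<m$. This gives (G1).

A closed self-dual form with $\psi^{2,0}=0$ is a constant multiple of $\omega$. So, if (G2) fails, there is a non-zero $w=\psi^{2,0}\otimes\omega$ in $\mathcal W$. It is non-zero at some $n+1$ points of $\Sigma$. At each of them, in a fixed trivialization of $\Lambda^{2,0}$, the line $\mathbb R\omega$ is spanned by $\Re w$ or by $\Im w$. The tuples of lines which arise in this way lie in finitely many smooth images of open subsets of $\mathcal W$. They form a null set in $(\mathbb{RP}^3)^{n+1}$. The map which sends $\eta$ to its tuple of lines is a submersion, so (G2) holds for almost every $\eta$.
\end{proof}

\begin{proposition}\label{prescribe}
Let $\omega_1,\dots,\omega_m$ be in general position. There is a finite list of waves such that, for any smooth $4$-forms $t_1,\dots,t_m$ of integral zero, some twist $A$ built on the list satisfies $d(A(\omega_j)\wedge\omega_j)=t_j$ for all $j$.
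\end{proposition}

\begin{proof}
We can write $t_j=d(A_j\wedge\omega_j)$ for a $1$-form $A_j$, and we may arrange that $A_j$ vanishes at every point of $Z$. Indeed, if $Z$ is locally given by $y_1=y_2=y_3=0$, any $3$-form can be written as $\sum dy_l\wedge\gamma_l$, and along $Z$ this agrees with $d(\sum y_l\gamma_l)$. By a partition of unity, $A_j\wedge\omega_j$ agrees along $Z$ with an exact form, which we subtract.

It remains to solve $A(\omega_j)=A_j$ with a list independent of the $A_j$. Since coefficients can be multiplied by a partition of unity, it suffices to do this near each point $x$.

If $x\notin Z$, Lemma \ref{span} gives $4m$ waves for which the linear system $A(\omega_j)=A_j$ for the coefficients is invertible at $x$. It is then invertible near $x$.

Suppose that $x\in Z_{12}$, say. Use a local trivialization and a chart of $\mathbb H$, so that $h_1,h_2$ take values in a ball of $\mathbb R^3$. By (G1), $h_2-h_1$ is a submersion at $x$, with zero set $Z$. Hence $A_2-A_1=N(h_2-h_1)$ for a smooth matrix $N$. Regard $A$ as a fibrewise function on $\mathbb H$. It is enough to solve
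\[
A(h_j)=A_j\quad(j\neq2),\qquad\int_0^1dA_{h_1+s(h_2-h_1)}\,ds=N .
\]
At $x$, these equations prescribe values at $m-1$ distinct points, together with the differential at $h_1$. By Lemma \ref{span}, we can again choose waves for which the system is invertible near $x$.
\end{proof}

In particular, there are twists with $\cS^A(\omega_j)=0$ for all $j$. The next result is needed only for the last assertion of Theorem \ref{th1}.

\begin{proposition}\label{nondeg}
Suppose moreover that $b^+(M)=1$. There is a twist $A$ with $\cS^A(\omega_j)=0$ for all $j$, and with the following property. For $t$ near $0$ in any finite dimensional space of $m$-tuples of smooth $4$-forms of integral zero, there are $\omega_{j,t}\in\K_J([\omega_j])$, $C^\infty$-continuous in $t$, with $\omega_{j,0}=\omega_j$ and $\cS^A(\omega_{j,t})=t_j$.
\end{proposition}

\begin{proof}
For $\eta\in\cE$, write $\eta=f\omega_j+\eta_0$ with $\eta_0$ primitive. As $b^+=1$, Hodge theory shows that $\eta\mapsto f$ is a bijection onto the functions of mean zero. Its inverse $f\mapsto2dd^*\Delta^{-1}(f\omega_j)$ has order $0$. By \eqref{lap} and \eqref{vol}, the linearization of $\cS^A$ at $\omega_j$ is
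\[
L_j\eta=\Delta f+(\rho-2c\,\omega_j)\wedge\eta+d\big(dA_{\omega_j}(\eta)\wedge\omega_j+A(\omega_j)\wedge\eta\big).
\]
As an operator on $f$, it is elliptic of index zero. Among the twists with all $\cS^A(\omega_j)=0$, choose one minimizing $\sum_j\dim\ker L_j$. We claim that this sum is zero. If not, say $0\ne\eta\in\ker L_1$, and let $f^*$ be a non-zero function of mean zero orthogonal to the image of $L_1$.

\emph{The form $\eta_0$ does not vanish on any ball.} Suppose that it does. As $d\eta=0$, the function $f$ equals a constant $f_0$ on that ball. The formula for $L_1$ gives $L_1\omega_1=-c\,\omega_1^2$, so $cf_0=0$. Hence $\eta'=\eta-f_0\omega_1$ solves $L_1\eta'=0$ on $M$ and vanishes on the ball. Put $f'=f-f_0$. Then $d\eta'=0$ and $d{*}\eta'=2df'\wedge\omega_1$.

We show that, for small $r$, if $\eta'$ vanishes on a geodesic ball of radius $r$, then it vanishes on the concentric ball of radius $2r$. After rescaling $r$ to $1$, we have on the ball $B_4$
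\[
|\Delta f'|\le Cr(|\eta'|+|D\eta'|),\qquad|\Delta\eta'|\le C(|D^2f'|+|Df'|+|D\eta'|+|\eta'|),
\]
with $\Delta$ acting on components. The Carleman estimate for the Laplacian \cite[Ch.~VIII]{hor} provides a radial decreasing weight $\Phi$ such that
\[
\sum_{l=0}^2s^{3-2l}\|e^{s\Phi}D^lu\|^2_{L^2}\le C\|e^{s\Phi}\Delta u\|^2_{L^2}
\]
for large $s$ and $u$ supported in $B_4\setminus \bar B_{1/2}$, uniformly for metrics close to the Euclidean one. Apply it to $\zeta\eta'$ and $\zeta f'$, where the cut-off $\zeta$ equals $1$ on $B_3$. Multiply the second estimate by $Ns$ and add the two. Choosing $N$ large, then $r$ small, then $s$ large, we absorb all terms on the right except those supported outside $B_3$. Letting $s\to\infty$ gives $\eta'=0$ on $B_2$.

By connectedness, $\eta'=0$ on $M$. Since $\eta$ is exact, it follows that $\eta=0$. This contradiction proves the italicized statement.

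So there is $x\notin Z$ at which $\eta_0\neq0$ and $df^*\neq0$. By Lemma \ref{span}, there is a twist $A'$ supported near $x$, with $A'(\omega_j)=0$ for all $j$, such that
\[
\int_Mdf^*\wedge dA'_{\omega_1}(\eta)\wedge\omega_1\neq0 .
\]
Replace $A$ by $A+sA'$ with $s\neq0$ small. The equations $\cS^A(\omega_j)=0$ are preserved, and no kernel increases in dimension. The perturbation of $L_1$ induces a non-zero map from its kernel to its cokernel, so $\dim\ker L_1$ drops. This contradicts minimality.

All the $L_j$ are therefore invertible, and the inverse function theorem in $C^{2,\alpha}$ gives $\omega_{j,t}$. The twist adds to \eqref{eqF} a term of first order in $\omega'$, so the bootstrap of Lemma \ref{reg} shows that $\omega_{j,t}$ is smooth. The linearization at $\omega_{j,t}$ is invertible for small $t$. The inverse function theorem in each $C^{l,\alpha}$ then gives continuity in $C^\infty$.
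\end{proof}

\section{Main Theorem}

\subsection{Correction of approximate solutions}\label{corr}
Let $\omega_1,\dots,\omega_m$ be in general position. We consider tuples $u=(f_j,\gamma_j)_{1\le j\le m}$, where $\int_Mf_j\omega_j^2=0$ and $\gamma_j$ is a section of $\Lambda^{J,-}$.

\begin{lemma}\label{R}
There is a linear map $u\mapsto Ru=(\mu,\eta_1,\dots,\eta_m)$, bounded on every $H^s$, such that the $\eta_j$ are exact and
\[
\eta_j^{J,-}+\mu\cdot\omega_j=\gamma_j,\qquad\eta_j\wedge\omega_j=f_j\,\omega_j^2 .
\]
The component $\mu$ lies in a fixed finite dimensional space of smooth sections, which is zero if $b^+(M)=1$.
\end{lemma}

\begin{proof}
A smooth section $\mu$ defines a linear form on $\bigoplus\cH_j$ by
\[
(\psi_j)\longmapsto\sum_j\int_M(\mu\cdot\omega_j)\wedge\psi_j=2\Re\sum_j\int_M\mu\psi_j^{2,0}\wedge\omega_j .
\]
The wedge product is non-degenerate on $\Lambda^{1,1}$. So a tuple $(\psi_j)$ killed by all these forms satisfies $\sum\psi_j^{2,0}\otimes\omega_j=0$, and it vanishes by (G2). Hence some finite dimensional space of sections maps isomorphically onto the dual of $\bigoplus\cH_j$.

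Given $u$, take the $\mu$ in this space for which each self-dual form $f_j\omega_j+\gamma_j-\mu\cdot\omega_j$ is orthogonal to $\cH_j$. This form is also orthogonal to $\omega_j$. It is therefore the self-dual part of
\[
\eta_j=2dd^*\Delta^{-1}(f_j\omega_j+\gamma_j-\mu\cdot\omega_j),
\]
where the operators are those of $(J,\omega_j)$.
\end{proof}

We write $\cS$ and $\cC$ for the tuples $(\cS_j)$ and $(\cC_j)$. The operators $\Delta$ and $\Pi$ act on the $j$-th component through the $j$-th metric.

\begin{lemma}\label{correct}
For every $B>0$, there are $\delta>0$, $C>0$ and a finite dimensional space $\mathbb F$ of $m$-tuples of smooth $4$-forms of integral zero with the following property. Suppose that $t\in\mathbb F$ and
\[
\|U\|_{1/2}\le B,\qquad\|U\|_\infty\le\delta,\qquad e:=\|\cC(U)\|_{1/2}+\|\cS(U)-t\|_{-3/2}\le\delta .
\]
Then there is $u$, depending continuously on $(U,t)$, such that $U'=U+Ru$ satisfies
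\[
\cC(U')=0,\qquad\cS(U')\in\mathbb F,\qquad\|u\|_{1/2}+\|\cS(U')-t\|_{-3/2}\le Ce .
\]
\end{lemma}

\begin{proof}
Let $\mathbb F$ be the image under $\Pi$ of the tuples of integral zero, for a value of $\Lambda$ fixed below. For $u=(f,\gamma)$, put $V=U+Ru$ and
\[
G(u)=\Big(\Delta^{-1}(1-\Pi)\big(\cS(V)-t\big)+\Pi f,\ \ \cC(V)\Big).
\]
If $G(u)=0$, then $\cC(V)=0$ and $\cS(V)-t=\Pi(\cS(V)-t-\Delta f)\in\mathbb F$.

Let $T=G'(u)-\mathrm{Id}$. For $\dot u=(\dot f,\dot\gamma)$ and $W=R\dot u$, Lemma \ref{R} gives
\[
T\dot u=\Big(\Delta^{-1}(1-\Pi)\big(\cS'(V)W-\Delta\dot f\big),\ \ \big(\cC'(V)-\cC'(0)\big)W\Big).
\]
Suppose that $\|V\|_{1/2}\le B+1$ and $\|V\|_\infty\le\delta_1$, and put $\vartheta=\delta_1^{1-2\sigma}+\Lambda^{\sigma-1/2}$. We claim that
\begin{equation}\label{T}
\|T\dot u\|_{1/2}\le C_B\big(\vartheta\|\dot u\|_{1/2}+\|\dot u\|_\sigma\big),\qquad\|T\dot u\|_\sigma\le C_B\vartheta\|\dot u\|_{1/2},
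\end{equation}
where $C_B$ does not depend on $\Lambda$ or on the small number $\delta_1$. Note that $\|W\|_\infty\le C\|\dot u\|_\sigma$.

Consider the first component. By \eqref{lap}, \eqref{vol} and Lemma \ref{R}, $\cS'(0)W-\Delta\dot f$ is the sum of a term of order zero in $W$ and of a term involving only the finite dimensional component of $W$. By \eqref{S} and \eqref{PQ}, it follows that
\[
\cS'(V)W-\Delta\dot f=d\Big(\big(P(V)-P(0)\big)DW+\big(P'(V)W\big)DV\Big)+w,
\]
with $\|w\|_{-1}\le C\|\dot u\|_\sigma$. Lemma \ref{prod}, applied to the two products, gives the first estimate in \eqref{T}. The same lemma bounds the whole expression in $H^{-3/2}$ by $C_B\|\dot u\|_{1/2}$. Then \eqref{cut} gives the second estimate.

The second component is a pointwise product $vW$, with $\|v\|_\infty\le C\delta_1$ and $\|v\|_{1/2}\le C_B$. The first estimate follows from \eqref{leib} with $r=p$. The second follows from $\|vW\|_\sigma\le C\|vW\|_0^{1-2\sigma}\|vW\|_{1/2}^{2\sigma}$. This proves \eqref{T}.

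Use on $H^{1/2}$ the equivalent norm $\|\cdot\|_{1/2}+4C_B\|\cdot\|_\sigma$. Fix $\Lambda$ and $\delta_1$ so that $(C_B+4C_B^2)\vartheta\le1/2$. Then $T$ has norm at most $1/2$. If $\delta\le\delta_1/2$, the map $u\mapsto u-G(u)$ is thus a contraction on a ball of fixed radius about $0$. Since $\|G(0)\|_{1/2}\le Ce$, it preserves this ball when $\delta$ is small. Its fixed point is continuous in $(U,t)$ and has norm at most $Ce$. The estimate for $\cS(U')-t$ follows from the bound on $\cS'$.
\end{proof}

\subsection{Proofs of the results}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{gen}, we may assume that the $\omega_j$ are in general position. Choose a twist $A$ with $\cS^A(\omega_j)=0$ for all $j$. We use Proposition \ref{prescribe} for this if $b^+>1$, and Proposition \ref{nondeg} if $b^+=1$. In the first case, $A$ is built on the list of Proposition \ref{prescribe}. Let $B$ be the constant of Proposition \ref{osc}. Let $\delta$, $C$ and $\mathbb F$ be given by Lemma \ref{correct} for $B+1$.

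For $t\in\mathbb F$ near $0$, we can find a continuous family $(A_t,\omega_{j,t})$, equal to $(A,\omega_j)$ at $t=0$, with
\[
\cS^{A_t}(\omega_{j,t})=t_j .
\]
If $b^+>1$, we keep $\omega_{j,t}=\omega_j$ and apply Proposition \ref{prescribe} to a basis of $\mathbb F$, so that $A_t$ is affine in $t$. If $b^+=1$, we keep $A_t=A$ and apply Proposition \ref{nondeg}.

Let $\mathbb B\subset\mathbb F$ be the closed ball of small radius $r$ about $0$ for the norm $\|\cdot\|_{-3/2}$. By Proposition \ref{osc}, for $k$ large, the $U^k_t$ with $t\in\mathbb B$ satisfy the hypotheses of Lemma \ref{correct} with strict inequalities, and moreover $Ce<r$. Let $U'_t$ be the corrected tuples. The continuous map
\[
t\longmapsto t-\cS(U'_t)
\]
sends $\mathbb B$ to itself. By Brouwer's theorem it has a fixed point $t$. There, $U'_t=(\mu,\eta_1,\dots,\eta_m)$ solves $\cC=0$ and $\cS=0$.

The section $\mu$ is smooth, by Lemma \ref{R}. The norm $\|U_t'\|_{1/2}$ is bounded independently of $r$ and of large $k$. The norm $\|U'_t\|_\infty$ is as small as we wish, provided that $r$ is small and $k$ is large. By interpolation, $U'_t$ is as small as we wish in $H^\sigma\subset C^\alpha$. By Lemma \ref{reg}, it is smooth. Thus $J'=J_\mu$ and $\omega_j'=\omega_j+\eta_j$ have the required properties.

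Suppose that $b^+=1$. The first component $\mu^k$ of $U^k_t$ does not depend on $t$, and the correction does not alter it. With $r$ and $k$ fixed, the strict inequalities above persist when $\mu^k$ is replaced by any smooth section sufficiently close to it in $C^1$. The argument then applies with that section, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It suffices to start from an arbitrary almost-K\"ahler pair $(J,\omega)$. Take $f=k^{-3}\cos(k\varphi)$, with $\varphi$ non-constant. By \eqref{pot}, the forms $\omega+\eta_f$ tend to $\omega$ uniformly and are bounded in $C^1$. Their metrics are
\[
g-k^{-1}\cos(k\varphi)\big(d\varphi^2+(Jd\varphi)^2\big)
\]
up to a term which is $O(k^{l-3/2})$ in $C^l$. Their Riemannian scalar curvatures are therefore $-k\cos(k\varphi)|d\varphi|^4+O(k^{1/2})$, and these are unbounded. So there are $\omega_1,\dots,\omega_m\in\K_J([\omega])$, uniformly close to $\omega$, whose metrics are pairwise non-isometric.

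These metrics lie at positive Gromov--Hausdorff distance from each other. For small $\epsilon$, so do the metrics $(J',\omega'_j)$ of Theorem \ref{th1}. This proves the density statements. Finally, the segment from $\omega$ to $\omega_1'$ consists of cohomologous symplectic forms. By Moser's Lemma, a diffeomorphism isotopic to the identity carries $J'$ into $AK_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
(1) For $\alpha>1/2$, we have $C^\alpha\subset H^{1/2}$, and $\cS$ is continuous on $H^{1/2}$.

(2) Use the H\"older--Zygmund spaces for negative exponents. For $\alpha>1/2$, multiplication is continuous from $C^\alpha\times C^{\alpha-1}$ to $C^{\alpha-1}$ \cite[\S2.8]{bcd}. By \eqref{S} and \eqref{PQ}, $(\cC,\cS)$ is thus a smooth map from a neighbourhood of $0$ in $C^\alpha$ to $C^\alpha\times C^{\alpha-2}$, and its second component has integral zero.

Let $\eta$ range over the closed forms with class in $H^{J,-}$. On a K\"ahler surface, the harmonic self-dual forms orthogonal to $\omega$ are the closed anti-invariant ones. So $\eta$ is freely determined by its self-dual part $f\omega+\gamma$, where $f$ has mean zero and $\gamma$ is anti-invariant. The derivative of $(\cC,\cS)$ in $\eta$ is $(f,\gamma)\mapsto(\gamma,\Delta f)$ plus an operator of lower order, so it has index zero.

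An element of its kernel is smooth and has $\gamma=0$. It is then exact and $J$-invariant, so it equals $dJd\phi$ for some function $\phi$. The linearized scalar curvature equation says that $\phi$ lies in the kernel of the Lichnerowicz operator \cite{leb-sim}, that is, its gradient is holomorphic. By hypothesis $\phi$ is constant. The implicit function theorem now applies, and the solution is smooth by Lemma \ref{reg}.

(3) Choose local coordinates centred at a point, two of which, $x$ and $y$, satisfy $Jdx=dy$ at that point. There are a small ball $O$, on which $|y|<1/2$, and a constant $\kappa>0$ such that
\[
dx\wedge dy\wedge\omega'\geq\kappa\,\omega'^2\quad\text{on }O
\]
whenever $J'$ is uniformly close to $J$ and $\omega'\in\K_{J'}$ satisfies $K^{-1}g\le g'\le Kg$.

Given $N>0$, choose a smooth real function $z$, supported in the chart, with $z^2=N(1+y)$ on $O$. In the notation of the proof of Lemma \ref{wave}, with $\xi=dx$, put
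\[
\mu_k=k^{-1/2}z\,e^{ikx}\,e_2\otimes\bt^2,\qquad J_k=J_{\mu_k}.
\]
Then $J_k\to J$ in $C^\alpha$ for $\alpha<1/2$. For the corresponding plane wave, $a=0$ and $|\Theta_\varepsilon|$ is constant. So \eqref{imlam} and the quasilinear form of $\fb$ give, uniformly,
\[
\fb(\mu_k,0)=-z^2dx+r_k,\qquad r_k=O(k^{-1/2}).
\]
Suppose that $\omega'\in\K_{J_k}$ has constant hermitian scalar curvature and satisfies $K^{-1}g\le g'\le Kg$. Write $\omega'^2=e^F\omega^2$. Both $F$ and the constant $c$ of $[\omega']$ are bounded in terms of $K$. On $O$,
\[
N\,dx\wedge dy\wedge\omega'=c\,\omega'^2-\rho\wedge\omega'-dr_k\wedge\omega'+\tfrac12dJ_kdF\wedge\omega' .
\]
Multiply by $u=\zeta^2e^F$, where $\zeta\not\equiv0$ is a fixed cut-off supported in $O$, and integrate by parts. Once $k$ is so large that $\|r_k\|_\infty\le1$, we get
\[
N\kappa\int_Mu\,\omega'^2\le C+C\int_M|du|\,\omega'^2-\frac14\int_Mg'(du,dF)\,\omega'^2\le C' .
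\]
The last inequality follows from $du=u\,dF+2\zeta e^Fd\zeta$ and the Cauchy--Schwarz inequality. The constant $C'$ depends neither on $N$ nor on $k$. For $N$ large, this is a contradiction for all large $k$.
\end{proof}

\end{document}
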